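\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\off}{\operatorname{off}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sa}{\mathsf a}
\newcommand{\se}{\mathsf e}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{Necessary and sufficient conditions for exact separation of the eigenvalues of general sample covariance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
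Let $S_n$ be the sample covariance matrix of $n$ i.i.d.\ vectors in $\C^p$, where $p=O(n)$ and the coordinates may be arbitrarily dependent. We find necessary and sufficient conditions for $S_n$ and all its bounded additive deformations to have no eigenvalues away from the support of the deformed Marchenko--Pastur law, and the predicted number of eigenvalues on each side of every gap. The condition on quadratic forms allows deviations of order $n$, up to a sharp constant. Beyond that constant we locate all the outliers. For $S_n=\frac1nB_nX_nX_n^*B_n^*$ with arbitrary inner dimension, the known $6+\delta$ moment assumption is replaced by $t^4\PP(|x_{11}|>t)\to0$ for the statement in probability, and by a sixth moment for the almost sure statement. For linear processes a fourth moment gives the almost sure statement. None of these three conditions can be weakened.
\end{abstract}

\section{Introduction}

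\subsection{Background and motivation}

Let $y_1,\dots,y_n$ be i.i.d.\ observations in $\C^p$ with second moment matrix $\Sigma$, and let
\[
S_n=\frac1n\sum_{i=1}^ny_iy_i^*.
\]
When $p$ is comparable with $n$, the spectrum of $S_n$ is not close to that of $\Sigma$. Its empirical spectral distribution (ESD) follows the Marchenko--Pastur (M-P) law \cite{MP,S95}. This level of description is well understood. Bai and Zhou \cite{BZ} derived the M-P law from weak concentration of the quadratic forms $y_1^*Ay_1$. For isotropic vectors, Yaskov \cite{Yas} proved that such concentration is also necessary, if the law is required of the projections of the data as well.

The ESD does not detect a small number of outliers, and these decide the behaviour of principal components and of $S_n^{-1}$. For i.i.d.\ coordinates, the largest eigenvalue converges almost surely to the edge of the support if and only if the fourth moment is finite \cite{YBK,BSY}. For $y_i=\Sigma^{1/2}x_i$, under the same moment condition, Bai and Silverstein showed that the gaps of the support contain no eigenvalues \cite{BS98}, and they counted the eigenvalues on either side of a gap \cite{BS99}. The latter property is called exact separation. Yin \cite{Yin18} (see also \cite{Yin22}) proved the no-eigenvalue theorem for $y_i=B_nx_i$, where $B_n$ is $p\times m$ and $m\le\infty$ is arbitrary, assuming $6+\delta$ moments. For that model Vershynin \cite{Ver} had bounded $\|S_n\|$ up to a constant factor under $4+\delta$ moments.

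Without a linear structure, the closest results are of three kinds. Chafa\"i and Tikhomirov \cite{CT} proved convergence of the two extreme eigenvalues when $\Sigma=I$. At the upper edge they use a tail bound for projections of every rank, which forces $4-\delta$ moments of the one-dimensional marginals, and they ask about general $\Sigma$. Tikhomirov \cite{Tik} needs only $2+\delta$ moments of the marginals, but his bounds hold up to constant factors. Wang, Wu and Fan \cite{WWF} and Fan, Ma, Paquette and Wang \cite{FMPW} exclude outliers for general $\Sigma$ when
\[
|y_1^*Ay_1-\tr A\Sigma|\le n^{\eps}\|A\|_F
\]
outside an event of probability smaller than every power of $n$. That hypothesis also yields local laws \cite{FMPW,MM}, which we do not pursue.

All of these are sufficient conditions. In this paper we characterize exact separation, in the same spirit as Yaskov's characterization of the M-P law. As a consequence we find the optimal moment conditions in Yin's theorem.

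\subsection{The model and main results}

We write $S=S_n$ and usually suppress the index $n$. For a constant $K\ge1$ we assume:
\begin{itemize}
\item[(a)] $y_1,\dots,y_n$ are independent copies of a vector $y\in\C^p$, whose law may depend on $n$;
\item[(b)] $\Sigma\ge0$ is nonrandom and $\|\E yy^*-\Sigma\|\to0$;
\item[(c)] $p\le Kn$, $\|\Sigma\|\le K$ and $\|\E yy^*\|\le K$.
\end{itemize}
Let $\nu(M)$ be the number of positive eigenvalues of a Hermitian matrix $M$, and put
\[
r_i=\frac{y_i}{\sqrt n},\qquad \av A=\frac1n\tr A,\qquad
\Delta_A(y)=\frac1ny^*Ay-\av{A\Sigma},\qquad \sigma(A)=\av{\Sigma A\Sigma A^*}^{1/2}.
\]

As in \cite{MP}, we allow a nonrandom Hermitian summand $D=D_n$ with $\sup_n\|D_n\|<\infty$. The main case is $D=0$. For $z\in\C^+$ the equations
\begin{equation}\label{eq:MP}
\Pi(z)=\big(\beta(z)\Sigma+D-z\big)^{-1},\qquad \frac1{\beta(z)}=1+\av{\Sigma\Pi(z)},\qquad \Im\beta(z)\le0,
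\end{equation}
have a unique solution, and $p^{-1}\tr\Pi(z)$ is the Stieltjes transform of a probability measure $F_n$ (Lemma \ref{le:exist}). Both $\beta$ and $\Pi$ extend analytically to the gaps of the support, where $\beta$ is real and nonzero and $\Pi$ is Hermitian and invertible (Lemma \ref{le:gap}). Define
\begin{gather*}
\cG_\kappa=\{u\in\R:\operatorname{dist}(u,\operatorname{supp}F_n)\ge\kappa\},\\
N(u)=\nu(S+D-u),\qquad N^0(u)=\nu(\Pi(u))+n\,\mathbf 1\{\beta(u)<0\}.
\end{gather*}

We treat two modes of convergence at once. The word \emph{negligible} means either ``tending to zero'' or ``summable in $n$'', with the same meaning throughout a statement. An event holds \emph{with high probability} (w.h.p.) if its complement has negligible probability. Under the second meaning it then holds almost surely for all large $n$, however the samples for different $n$ are coupled.

We say that $S+D$ \emph{separates exactly} if for every $\kappa>0$, w.h.p.,
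\begin{equation}\label{eq:sep}
N(u)=N^0(u)\qquad\text{for all }u\in\cG_\kappa.
\end{equation}

\begin{remark}
The function $N^0$ is constant on each gap. Hence \eqref{eq:sep} implies that \emph{no eigenvalue lies in $\cG_{2\kappa}$}. If $D=0$, then $\beta(z)=-z\underline m(z)$, where $\underline m$ is the usual companion Stieltjes transform. For $u>0$, $N^0(u)$ is then the number of eigenvalues of $\Sigma$ above $-1/\underline m(u)$ if $\underline m(u)<0$, and it is $n$ otherwise. This is the count of \cite{BS99}.
\end{remark}

In the following conditions, $A$ runs over nonrandom Hermitian matrices and $P$ over nonrandom orthogonal projections.
\begin{itemize}
\item[(W)] For every $\eps>0$, $\ \sup_{\|A\|\le1}\big\|\E\,yy^*\mathbf 1\{|\Delta_A(y)|>\eps\}\big\|\to0$.
\item[(L)] For every $\eps>0$ there is $\delta>0$ such that $\sup_{\rank P\le\delta n}\PP(\|P(S-\Sigma)P\|>\eps)$ is negligible.
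\item[(Q)] For every $\eps>0$, $\ n\sup_{\|A\|\le1}\PP(|\Delta_A(y)|>\sigma(A)+\eps)$ is negligible.
\end{itemize}
Condition (W) is a weighted form of the Bai--Zhou condition, and (L) asks that $S$ be a consistent estimator on subspaces of low dimension. These two conditions already determine the outliers. For $u$ in a gap, put
\[
d_i(u)=1+r_i^*\Pi(u)r_i,\qquad \widetilde N(u)=\nu(\Pi(u))+\#\{i:d_i(u)<0\}.
\]
Each $d_i$ is nondecreasing on every gap and involves only one observation. The first theorem says that the outliers are, asymptotically and with multiplicity, the zeros of $d_1,\dots,d_n$.

\begin{thm}\label{th:out}
Assume (a)--(c), (W) and (L). For every bounded sequence $D$ and all $0<\eta\le\kappa/2$, w.h.p.,
\[
\widetilde N(u+\eta)\le N(u)\le\widetilde N(u-\eta)\qquad\text{for all }u\in\cG_\kappa.
\]
\end{thm}

Our main result is the following characterization.

\begin{thm}\label{th:iff}
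Assume (a)--(c). Then $S+D$ separates exactly for every bounded Hermitian sequence $D$ if and only if (W), (L) and (Q) hold.
\end{thm}

If the marginals have slightly more than two moments, only quadratic forms of a single observation need to be examined.

\begin{thm}\label{th:mom}
Assume (a)--(c), and that $\sup_n\sup_{\|v\|=1}\E|v^*y|^q<\infty$ for some $q>2$. Then (W) is equivalent to
\begin{itemize}
\item[$(\mathrm W_0)$] for every $\eps>0$, $\ \sup_{\|A\|\le1}\PP(|\Delta_A(y)|>\eps)\to0$.
\end{itemize}
Moreover $(\mathrm Q)\Rightarrow(\mathrm L_0)\Rightarrow(\mathrm L)$, where
\begin{itemize}
\item[$(\mathrm L_0)$] for every $\eps>0$ there is $\delta>0$ such that $n\sup_{\rank P\le\delta n}\PP(\|Py\|^2>\eps n)$ is negligible.
\end{itemize}
Thus $S+D$ separates exactly for every bounded $D$ if and only if $(\mathrm W_0)$ and (Q) hold.
\end{thm}

\begin{remark}
For $\Sigma=I$, condition (Q) says that $\max_i|y_i^*Ay_i-\tr A|\le\sqrt n\,\|A\|_F+o(n)$. Deviations of order $n$ are therefore allowed. For example, let $p/n\to c>0$, and let $y$ be a standard Gaussian vector which is multiplied by $\sqrt t$ with probability $n^{-1/2}$. Then (W) and (L) hold, and (Q) holds exactly when $|t-1|\le c^{-1/2}$.

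Without a moment assumption, (L) cannot be dropped. Let $p=\lfloor n/\log\log n\rfloor$ and let $y/\sqrt p$ be a uniformly chosen coordinate vector. Then $|\Delta_A|\le2\|A\|p/n$, so (W) and (Q) hold. Yet $S$ is singular with probability tending to one.

The necessity in Theorem \ref{th:iff} concerns the whole family of matrices $D$. For a single $D$, under (W) and (L), the criterion is supplied by Theorem \ref{th:out}.
\end{remark}

We now turn to the model of \cite{Yin18}:
\begin{itemize}
\item[(d)] $S=\frac1nB_nX_nX_n^*B_n^*$, where $B_n$ is a nonrandom $p\times m$ matrix, $m\le\infty$, $p\le Kn$, and $\Sigma=B_nB_n^*$ has norm at most $K$. The entries $x_{jk}$ of the $m\times n$ matrix $X_n$ are i.i.d.\ complex variables with mean $0$ and variance $1$, whose law may depend on $n$.
\end{itemize}
Let $b_j=b_{j,n}$ be the Euclidean norm of the $j$th column of $B_n$, and let
\[
\omega_n=n^{-1/2}\sup_{j,\,k\le n}b_j|x_{jk}|.
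\]

\begin{thm}\label{th:lin}
Assume (d), and fix $\kappa>0$ and a bounded sequence $D$. Suppose that $\sup_n\E|x_{11}|^q<\infty$ for some $q>2$. If $\omega_n\to0$ in probability, then \eqref{eq:sep} holds with probability tending to one. If $\omega_n\to0$ almost surely, then almost surely \eqref{eq:sep} holds for all large $n$.

In particular, suppose that $\PP(|x_{11}|>t)\le\PP(\xi>t)$ for all $n$ and $t$, where $\xi\ge0$ is a fixed random variable.
\begin{itemize}
\item[(i)] If $t^4\PP(\xi>t)\to0$ as $t\to\infty$, the conclusion holds in probability.
\item[(ii)] If $\E\xi^6<\infty$, it holds almost surely.
\item[(iii)] If $\E\xi^4<\infty$, the $x_{jk}$ come from one double array, and $\sum_j\max_{l\le n}b_{j,l}^2=O(n)$, it holds almost surely.
\end{itemize}
Conversely, suppose that $x_{11}$ has a fixed law and that $\xi=|x_{11}|$ violates the tail or moment condition in one of (i)--(iii). Then the corresponding conclusion fails for a model with $p=n$, $\Sigma=I$ and $D=0$ which meets the other requirements.
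\end{thm}

\begin{remark}
A uniform bound on the moments of order $6+\delta$ gives the hypothesis of (ii). So (ii) contains the no-eigenvalue theorem of \cite{Yin18}, and adds exact separation and the unbounded gap. The converse uses eigenvalues in the unbounded gap. The condition on $B_n$ in (iii) holds if $m=O(n)$. It also holds if $B_n$ consists of the first $p$ rows of a fixed bounded operator on $\ell^2$. This covers the linear processes with bounded spectral density that motivate \cite{Yin18}.
\end{remark}

Finally we obtain an extension of the Bai--Yin law, with a transition of the type found in \cite{BBP}.

\begin{thm}\label{th:BY}
Assume (a)--(c), (W) and (L), with $\Sigma=I$ and $p/n\to c\in(0,\infty)$. Let $t_j$ be the $j$th largest of the numbers $\|y_i\|^2/n$, and let
\[
\psi(t)=\begin{cases}(1+\sqrt c)^2,&t\le c+\sqrt c,\\ t+t/(t-c),&t>c+\sqrt c.\end{cases}
\]
For fixed $j$ and $\eps>0$, the $j$th largest eigenvalue of $S$ satisfies $|\lambda_j-\psi(t_j)|\le\eps$ w.h.p. In particular, $\lambda_1\to(1+\sqrt c)^2$ in probability if and only if $t_1\le c+\sqrt c+o_{\PP}(1)$.
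\end{thm}

\begin{remark}
The proof adds the observations in a bounded number of blocks. At the same time it removes a multiple of $\Sigma$, chosen so that the deterministic equivalent of the inverse does not move. This is a discrete form of the method of characteristics \cite{Pas,vSW}, used for covariance matrices in \cite{MM}. Following an extreme eigenvalue while observations are added goes back to \cite{BSS,SV,CT}. We follow the inertia of the matrix, which gives access to interior gaps, and we need no rate of convergence for Stieltjes transforms. The averaging over subsets in Lemma \ref{le:WL} is a standard decoupling device, see \cite{ALPT,Tik}. The truncation with weights $b_j$ is taken from \cite{Yin18}.
\end{remark}

Section 2 proves the theorems, using lemmas collected in Section 3. The letter $C$ denotes constants that may change from line to line, and $n$ is always large. An event depending on a nonrandom parameter holds w.h.p.\ \emph{uniformly} if the supremum over the parameter of the failure probability is negligible. By conditioning, the parameter may then be random, provided it is independent of the observations that the event involves.

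\section{Proofs of the main theorems}

A sequence of pairs $(\beta,\Pi)$, with $\beta$ real and $\Pi$ Hermitian, is called \emph{stable} if for some constant $C$
\begin{equation}\label{eq:stable}
\frac1\beta=1+\av{\Sigma\Pi},\qquad |\beta|,\ |\beta|^{-1},\ \|\Pi\|,\ \|\Pi^{-1}\|\le C,\qquad \sigma(\beta\Pi)\le1-\frac1C.
\end{equation}

\subsection{Proof of Theorem \ref{th:out}}

\subsubsection{The interpolation}

Let $u=u_n\in\cG_\kappa$ be a bounded sequence. Write $\beta$, $\Pi$, $d_i$ for the values at $u$. By Lemma \ref{le:gap} the pair $(\beta,\Pi)$ is stable. Fix a constant $0<\eps\le1/4$ such that $\eps\le1/(2|\beta|)$ for all $n$. The main step is to show that w.h.p.
\begin{equation}\label{eq:count}
\nu(\Pi)+\#\{i:d_i\le-\eps\}\le N(u)\le\nu(\Pi)+\#\{i:d_i<\eps\}.
\end{equation}

Choose a sign, the same for all $i$, and put
\[
a_i=1\pm2\eps\,\mathbf 1\{|d_i|<\eps\},\qquad e_i=a_i+r_i^*\Pi r_i .
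\]
These are functions of $y_i$ alone, with $a_i\ge1/2$ and $|e_i|\ge\eps$. For $0\le k\le n$ define
\[
M(k)=\Pi^{-1}-\frac kn\beta\Sigma+\sum_{i\le k}a_i^{-1}r_ir_i^*,\qquad
M^0(k)=\Pi^{-1}-\frac kn\beta\Sigma+\sum_{i\le k}r_ir_i^*.
\]
Thus $M(0)=\Pi^{-1}$ and $M^0(n)=S+D-u$. We shall prove that w.h.p.
\begin{equation}\label{eq:inertia}
\nu(M(n))=\nu(\Pi)+\#\{i:e_i<0\}.
\end{equation}
With the plus sign, $M(n)\le M^0(n)$, and $e_i<0$ means $d_i\le-\eps$. With the minus sign, $M(n)\ge M^0(n)$, and $e_i<0$ means $d_i<\eps$. So \eqref{eq:inertia} implies \eqref{eq:count}.

\subsubsection{A first bound on the number of small eigenvalues}\label{sec:bulk}

Let $\kappa_0$ be the constant of Lemma \ref{le:stab}. We claim that for every $\rho>0$ and every sequence $k=k_n\le n$, w.h.p.
\begin{equation}\label{eq:bulk}
M^0(k)\text{ has at most $\rho n$ eigenvalues in }[-\kappa_0,\kappa_0].
\end{equation}
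Since $\kappa_0\|\Pi\|<1$, we may assume $k\ge1$. Fix $w\in\C^+$ and put
\[
s=\frac kn,\quad G=(M^0(k)-w)^{-1},\quad G_i=(M^0(k)-r_ir_i^*-w)^{-1},\quad \alpha=1+\E\av{\Sigma G}.
\]
Let $A$ be nonrandom and bounded. The rank one inequality $|\tr A(G-G_i)|\le\|A\|/\Im w$ (\cite[Lemma 2.6]{SB}) and the bounded differences inequality give
\begin{equation}\label{eq:conc}
\PP(|\av{AG}-\E\av{AG}|>t)\le4e^{-nt^2/C}.
\end{equation}
By this and Lemma \ref{le:WL}(i), $1+r_1^*G_1r_1-\alpha\to0$ in probability. The variables $(1+r_1^*G_1r_1)^{-1}=1-r_1^*Gr_1$ are tight. Hence $\hat\beta=1/\alpha$ is bounded, and clearly $\Im\hat\beta\le0$. In the same way,
\[
r_1^*GAr_1-\hat\beta\av{A\Sigma G}=\frac{r_1^*G_1Ar_1}{1+r_1^*G_1r_1}-\hat\beta\av{A\Sigma G}\longrightarrow0
\]
in probability. The left side is bounded by $C(1+|\Delta_I(y_1)|)$, so it also tends to zero in $L^1$.

Let $U=(\Pi^{-1}+s(\hat\beta-\beta)\Sigma-w)^{-1}$, so that $\|U\|\le1/\Im w$. Taking expectations in
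\[
\av A=\av{A(\Pi^{-1}-s\beta\Sigma-w)G}+\frac1n\sum_{i\le k}r_i^*GAr_i
\]
gives $\av A=\E\av{AU^{-1}G}+o(1)$. The choices $A=\Sigma U$ and $A=U$ yield
\begin{equation}\label{eq:global}
1/\hat\beta=1+\av{\Sigma U}+o(1),\qquad \E\av G=\av U+o(1).
\end{equation}

If $|w|\le2\kappa_0$, Lemma \ref{le:stab}(i) and \eqref{eq:conc} now show that $\Im\av G\le C\Im w$ w.h.p., with $C$ independent of $w$. For $w=t+iv$, the number of eigenvalues in $[t-v,t+v]$ is at most $2vn\,\Im\av G\le Cv^2n$. Cover $[-\kappa_0,\kappa_0]$ by $O(1/v)$ such intervals, with $v$ a small constant. This proves \eqref{eq:bulk}.

\subsubsection{Adding the observations block by block}

We apply Lemma \ref{le:step} repeatedly. The constants are chosen in the following order, and none depends on $n$. With $C_*$ from Lemma \ref{le:WL}(iv), take
\[
\Lambda\ge\max\{K+1,\ C_*,\ \kappa_0^{-1},\ \eps^{-1},\ \|\Pi\|,\ K|\beta|\}.
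\]
Let $c_1,C_1$ be the constants of Lemma \ref{le:step} for this $\Lambda$, and put
\[
g_0=\min\{c_1,\Lambda^{-1}\},\qquad g_*=g_0e^{-2C_1},\qquad C_2=\Lambda^2C_1g_*^{-3},\qquad \zeta_0=g_*^2e^{-C_2}.
\]
Choose $\delta\le\min\{\zeta_0^2,1/(2C_1)\}$ so that Lemma \ref{le:WL}(iv) holds with accuracy $g_*\zeta_0$. Choose $0=k_0<\dots<k_L=n$ with $h_l=(k_{l+1}-k_l)/n\in[\delta/3,\delta]$, so that $L\le3/\delta$. Define
\[
g_{l+1}=(1-C_1h_l)g_l,\qquad \zeta_{l+1}=(1+C_2h_l)\zeta_l .
\]
Since $\sum h_l=1$, we have $g_*\le g_l\le c_1$ and $\sqrt{h_l}\le\zeta_l\le g_*^2$.

Consider the block $k_l<i\le k_{l+1}$. Let $h=h_l$, let $R$ be the matrix with columns $r_i$, and let $\sa=\operatorname{diag}(a_i)$ and $\se=\operatorname{diag}(e_i)$. We first show that there is $\rho>0$ such that, uniformly over projections $P$ of rank at most $\rho n$, w.h.p.
\begin{equation}\label{eq:bal}
\|PR\|^2\le\Lambda h,\qquad \|P(R\se^{-1}R^*-h\beta\Sigma)P\|\le\zeta_0h.
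\end{equation}
Note that $d_i=1/\beta+\Delta_\Pi(y_i)$. So for a small constant $\theta>0$, every index outside $\cB=\{i\le n:|\Delta_\Pi(y_i)|>\theta\}$ has $a_i=1$ and $|e_i^{-1}-\beta|\le\zeta_0/(2\Lambda)$. Every index has $|e_i^{-1}-\beta|\le2\Lambda$. The second norm in \eqref{eq:bal} is therefore at most
\[
\Lambda\|P(RR^*-h\Sigma)P\|+\frac{\zeta_0}{2\Lambda}\|PR\|^2+2\Lambda\Big\|\sum_{i\in\cB}Pr_ir_i^*P\Big\|.
\]
Parts (ii) and (iii) of Lemma \ref{le:WL}, with accuracy $\zeta_0\delta/(18\Lambda)$, give $\rho$ and both inequalities in \eqref{eq:bal}.

Write $M_l=M(k_l)$. We prove two statements by induction on $l$.
\begin{itemize}
\item[$(\mathrm I_l)$] W.h.p., $\|M_l^{-1}\|\le1/g_l$ and $\nu(M_l)=\nu(\Pi)+\#\{i\le k_l:e_i<0\}$.
\item[$(\mathrm{II}_l)$] Uniformly over projections $T$ of rank at most $\rho n$, w.h.p.\ $\|T(M_l^{-1}-\Pi)T\|\le(\zeta_l-\zeta_0)/\Lambda^2$.
\end{itemize}
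Both hold for $l=0$. Assume them for some $l<L$. The matrices $M_l$ and $R$ are independent, and we condition on each in turn.

Given $M_l$, apply Lemma \ref{le:WL}(iv) to $A=g_*M_l^{-1}$. W.h.p., $\|R\|\le\Lambda$ and the off-diagonal part of $R^*M_l^{-1}R$ has norm at most $\zeta_0$.

Given $R$, split its columns into at most $2/\rho+1$ groups of size at most $\rho n$. Apply $(\mathrm{II}_l)$ to the projection onto the span of each group. W.h.p., $|r_i^*(M_l^{-1}-\Pi)r_i|\le\zeta_l-\zeta_0$ for every $i$ in the block. Together these bounds give
\[
\|\sa+R^*M_l^{-1}R-\se\|\le\zeta_l\qquad\text{w.h.p.}
\]

Let $P$ be the spectral projection of $M_l$ for $(-1/\Lambda,1/\Lambda)$. The matrix $M_l-M^0(k_l)$ has rank at most $|\cB|$. So \eqref{eq:bulk}, Lemma \ref{le:WL}(iii) and interlacing show that $\rank P\le\rho n$ w.h.p. As $P$ is independent of $R$, it satisfies \eqref{eq:bal} w.h.p. The same is true, uniformly in $T$, of the projection onto the range of $M_l^{-1}T$.

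All hypotheses of Lemma \ref{le:step} now hold, with $M=M_l$, $\Gamma=\beta\Sigma$, $g=g_l$ and $\zeta=\zeta_l$. Its first part gives $(\mathrm I_{l+1})$. Its second part gives
\[
\|T(M_{l+1}^{-1}-\Pi)T\|\le\frac{\zeta_l-\zeta_0}{\Lambda^2}+\frac{C_1h_l\zeta_l}{g_*^3}=\frac{\zeta_{l+1}-\zeta_0}{\Lambda^2},
\]
which is $(\mathrm{II}_{l+1})$. The number of steps and the number of events used in each step are bounded, so the failure probabilities remain negligible. Statement $(\mathrm I_L)$ contains \eqref{eq:inertia}, and \eqref{eq:count} is proved.

\subsubsection{Completing the proof of Theorem \ref{th:out}}\label{sec:complete}

The supports of the $F_n$ are uniformly bounded, $\|\Pi(u)\|\le1/\operatorname{dist}(u,\operatorname{supp}F_n)$, and $\max_i\|r_i\|\le C_*$ w.h.p. Hence there is a constant $C_0$ such that, w.h.p., $\widetilde N=N^0=0$ on $[C_0-\eta,\infty)$ and $\widetilde N=N^0=p$ on $(-\infty,-C_0+\eta]$. Since $N$ is monotone, it suffices to treat $|u|\le C_0$.

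On bounded parts of $\cG_{\kappa/2}$, Lemma \ref{le:gap} gives
\[
d_i'\ge r_i^*\Pi^2r_i\ge\frac{|d_i-1|}{\|\Pi^{-1}\|}.
\]
So $d_i'\ge1/C$ whenever $|d_i|\le1/2$. For small enough $\eps$ it follows that $d_i(t+\eta/2)<0$ implies $d_i(t)\le-\eps$, and that $d_i(t)<\eps$ implies $d_i(t-\eta/2)<0$, as long as the intervals involved lie in $\cG_{\kappa/2}$.

Since the sequence $u_n$ was arbitrary, \eqref{eq:count} holds w.h.p.\ at all points of $(\eta/2)\mathbb Z\cap\cG_{\kappa/2}\cap[-C_0-\eta,C_0+\eta]$. Let $u_-\le u\le u_+$ be the grid points next to $u\in\cG_\kappa$. Then
\[
\widetilde N(u+\eta)\le\widetilde N(u_++\tfrac\eta2)\le N(u_+)\le N(u)\le N(u_-)\le\widetilde N(u_--\tfrac\eta2)\le\widetilde N(u-\eta).
\]
This proves the theorem. \qed

\subsection{Proof of Theorem \ref{th:iff}}

\subsubsection{Sufficiency}

For bounded $u\in\cG_{\kappa/4}$ we have $\beta d_i=1+\Delta_{\beta\Pi}(y_i)$ and $\sigma(\beta\Pi)\le1-1/C$. By (Q), w.h.p.\ every $d_i(u)$ has the sign of $\beta(u)$, so that $\widetilde N(u)=N^0(u)$. Use this on a grid of mesh $\kappa/4$. By monotonicity of $\widetilde N$ on the gaps and the first paragraph of Section \ref{sec:complete}, w.h.p.\ $\widetilde N=N^0$ on all of $\cG_{\kappa/2}$. Theorem \ref{th:out} now gives \eqref{eq:sep}.

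\subsubsection{Necessity of (L)}

From now on, assume exact separation for all bounded $D$. It suffices to verify the three conditions along arbitrary sequences $P_n$ and $A_n$.

Let $(\beta,\Pi)$ be stable and take $D=\Pi^{-1}-\beta\Sigma$. By Lemma \ref{le:stab}(ii) we may apply \eqref{eq:sep} at $u=\pm\kappa_0$. Hence, w.h.p., for all Hermitian $H$ with $\|H\|\le\kappa_0$,
\begin{equation}\label{eq:test}
\nu(S-\beta\Sigma+\Pi^{-1}+H)=\nu(\Pi)+n\,\mathbf 1\{\beta<0\}.
\end{equation}

Let $\rank P\le\delta n$ and $0<\eps<1/2$. Put $\Pi=\pm(\eps^{-1}P+\delta(I-P))$ and $\beta=(1+\av{\Sigma\Pi})^{-1}$. If $\delta$ is small in terms of $\eps$ and $K$, the pair is stable and $|\beta-1|\le\eps$. By \eqref{eq:test}, $\pm(S-\beta\Sigma+\Pi^{-1})\ge0$ w.h.p. Compressing both inequalities by $P$ gives $\|P(S-\Sigma)P\|\le(K+1)\eps$. This is (L).

\subsubsection{Necessity of (W)}

Let $c_0=1/(12K^2)$, let $c_0I\le\Pi\le6c_0I$, and put $\tau=\av{\Sigma\Pi}$ and $\beta=1/(1+\tau)$. The pair is stable, and $D=\Pi^{-1}-\beta\Sigma\ge I$. Write $M=S+D$ and $M_1=M-r_1r_1^*$. Both are at least $I$.

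For a unit vector $v$ and $0<\eps<c_0/2$, let $t=v^*\Pi v\pm\eps$. The matrix
\[
\widetilde\Pi=\Big(\Pi^{-1}-\frac{vv^*}t\Big)^{-1}=\Pi\pm\eps^{-1}\Pi vv^*\Pi
\]
forms a stable pair with a number $\tilde\beta=\beta+O(1/n)$. So \eqref{eq:test} gives $\nu(M-vv^*/t)=\nu(\Pi^{-1}-vv^*/t)$ w.h.p. For a positive definite $Z$, the matrix $Z-vv^*/t$ is positive definite exactly when $v^*Z^{-1}v<t$. Using both signs we get $|v^*(M^{-1}-\Pi)v|\le\eps$ w.h.p. Moreover $\E|v^*(M_1^{-1}-M^{-1})v|\le\E|v^*M_1^{-1}r_1|^2\le K/n$. Therefore
\begin{equation}\label{eq:iso}
\sup_{\|v\|=1}\E|v^*(M^{-1}-\Pi)v|\to0,\qquad \sup_{\|v\|=1}\E|v^*(M_1^{-1}-\Pi)v|\to0 .
\end{equation}

Put $\chi=r_1^*\Pi r_1$ and $\phi=(1+r_1^*M_1^{-1}r_1)^{-1}-(1+\chi)^{-1}$. We have $|\phi|\le1$ and, for $r_1\ne0$,
\[
|\phi|\le\frac{|r_1^*(M_1^{-1}-\Pi)r_1|}{c_0\|r_1\|^2}.
\]
By \eqref{eq:iso}, $\E(\phi^2\mid y_1)\to0$ uniformly in $y_1$. For unit vectors $v,v'$, the Cauchy--Schwarz inequality then gives, uniformly,
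\[
|\E\,\phi\,v^*M_1^{-1}y_1y_1^*v'|\le K^{1/2}\big(\E\,\phi^2|y_1^*v'|^2\big)^{1/2}\to0.
\]
Now use the Sherman--Morrison formula, the independence of $M_1$ and $y_1$, and \eqref{eq:iso}:
\[
I=\E M^{-1}D+\E\frac{M_1^{-1}y_1y_1^*}{1+r_1^*M_1^{-1}r_1}=\Pi D+\Pi\,\E\frac{y_1y_1^*}{1+\chi}+o(1)
\]
in norm. Since $\Pi^{-1}-D=\Sigma/(1+\tau)$, this is the case $j=1$ of
\begin{equation}\label{eq:j}
\Big\|\E\,y_1y_1^*\Big(\frac1{1+j\chi}-\frac1{1+j\tau}\Big)\Big\|\to0 .
\end{equation}

Take $\Pi=c_0(2I+A)$ with $\|A\|\le1$. The argument applies to $2\Pi$ as well, so \eqref{eq:j} holds for $j=1,2$. By partial fractions,
\[
f(\chi)=\frac{(\chi-\tau)^2}{(1+\chi)(1+2\chi)}
\]
is a linear combination, with bounded coefficients, of the two differences in \eqref{eq:j}. Hence $\|\E\,y_1y_1^*f(\chi)\|\to0$. On $[0,\infty)$ the function $f$ is nonnegative, and it is bounded away from zero where $|\chi-\tau|>\eps$. As $\chi-\tau=c_0\Delta_{2I+A}(y_1)$, the limit in (W) holds for $2I+A$. Finally $\Delta_A=\Delta_{2I+A}-\Delta_{2I}$, so it holds for $A$.

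\subsubsection{Necessity of (Q)}

Theorem \ref{th:out} is now available. Let $\|A\|\le1$ and $0<\eps<1$. Form $A'$ by replacing the eigenvalues of $A$ in $(-\eps,\eps)$ by $\eps$, so that $0\le A'-A\le2\eps I$. Choose $t\in\{\sigma(A')+\eps,\ \sigma(A')+3\eps\}$ with $|t+\av{A'\Sigma}|\ge\eps$, and put
\[
\beta=1+\frac{\av{A'\Sigma}}t,\qquad \Pi=-\frac{A'}{t\beta},\qquad D=\Pi^{-1}-\beta\Sigma.
\]
The pair $(\beta,\Pi)$ is stable. For a small $\eta>0$, Theorem \ref{th:out} gives $N(\eta)\le\widetilde N(0)\le N(-\eta)$ w.h.p. With \eqref{eq:test}, this shows that $\#\{i:d_i(0)<0\}=n\mathbf 1\{\beta<0\}$. Thus, for every $i$,
\[
0\le\beta d_i(0)=1-\Delta_{A'}(y_i)/t.
\]
It follows that $\max_i\Delta_A(y_i)\le t+\av{(A'-A)\Sigma}\le\sigma(A)+C\eps$ w.h.p., where $C$ depends only on $K$. The same holds for $-A$. For $\pi_n\in[0,1]$, the sequence $1-(1-\pi_n)^n$ is negligible only if $n\pi_n$ is. This proves (Q). \qed

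\subsection{Proof of Theorem \ref{th:mom}}

Lemma \ref{le:WL}(i) shows that (W) implies $(\mathrm W_0)$, and H\"older's inequality gives the converse. If $\rank P\le\delta n$, then $\av{P\Sigma}\le K\delta$ and $\sigma(P)\le K\sqrt\delta$. So (Q) implies $(\mathrm L_0)$.

Assume $(\mathrm L_0)$. Let $\delta\le1/4$, $d=\lfloor\delta n\rfloor$ and $\rank P\le d$. Embed the range of $P$ isometrically in $\C^d$. Let $Y\in\R^{2d}$ consist of the real and imaginary parts of $Py$, multiplied by one independent random sign. Then $Y$ is centered and $\Gamma=\E YY^{\mathsf T}\le KI$. Let $V$ be an independent vector of i.i.d.\ signs, and let $Y'=(KI-\Gamma)^{1/2}V$. The three vectors $(Y\pm Y')/\sqrt K$ and $V$ are centered and isotropic, and their marginals have bounded $q$th moments. Also
\[
YY^{\mathsf T}=\tfrac12(Y+Y')(Y+Y')^{\mathsf T}+\tfrac12(Y-Y')(Y-Y')^{\mathsf T}-Y'Y'^{\mathsf T}.
\]
Put $Z_i=P(r_ir_i^*-\E r_ir_i^*)P$. Three applications of Lemma \ref{le:tik} show that, with probability at least $1-3/(2d)$,
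\[
\Big\|\sum_{i\le n}Z_i\Big\|\le C\max_i\|Pr_i\|^2+\varphi(\delta),
\]
where $C$ does not depend on $\delta$, and $\varphi(\delta)\to0$ as $\delta\to0$.

Given $\eps>0$, condition $(\mathrm L_0)$ therefore provides $\delta$ and a negligible sequence $\pi_n$ such that, uniformly in $P$,
\[
\PP\Big(\Big\|\sum Z_i\Big\|>\eps\Big)\le\frac3{2d}+\pi_n,\qquad \PP\Big(\max_i\|Z_i\|>\eps\Big)\le\pi_n.
\]
By the two parts of Lemma \ref{le:max}, $\PP(\|\sum Z_i\|>120\eps)\le81(3/(2d)+\pi_n)^2+\pi_n$. This is negligible, and (L) follows from (b). The last assertion now follows from Theorem \ref{th:iff}. \qed

\subsection{Proof of Theorem \ref{th:lin}}

We use $b_j^2\le K$ and $\sum_jb_j^2=\tr\Sigma\le K^2n$. If $m=\infty$, the series below converge in $L^2$ and almost surely, and the estimates pass from finite sums to the limit.

\subsubsection{Truncation}

There are nonrandom $\eps_n\to0$, with $\eps_n\ge1/\log n$, such that $\omega_n\le\eps_n$ with probability tending to one, or almost surely for all large $n$, according to the hypothesis. In the second case, choose $n_l\uparrow\infty$ with $\PP(\sup_{n\ge n_l}\omega_n>1/l)\le2^{-l}$ and use the Borel--Cantelli lemma. We may therefore replace $x_{jk}$ by
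\[
\hat x_{jk}=x_{jk}\mathbf 1\{b_j|x_{jk}|\le\eps_n\sqrt n\}.
\]
We show that the truncated model separates exactly in the summable sense.

Drop the index $k$, and write $\hat y=B_n\hat x$ and $\mu=\E\hat x$. Then $|\mu_j|\le C(b_j/(\eps_n\sqrt n))^{q-1}$, so
\[
\|\mu\|^2\le Cn(\eps_n^2n)^{1-q}\to0.
\]
Also $\sup_j|\operatorname{Var}\hat x_j-1|\to0$. Hence $\|\E\hat y\hat y^*-\Sigma\|\to0$, and (a)--(c) hold with a larger $K$. Rosenthal's inequality gives $\E|v^*\hat y|^q\le C$ for unit vectors $v$. By Theorem \ref{th:mom}, it is enough to prove that for every $\eps>0$
\begin{equation}\label{eq:qf}
\sup_{\|A\|\le1}\PP(|\Delta_A(\hat y)|>\eps)=O(n^{-3}).
\end{equation}

\subsubsection{Quadratic forms}

Write $\hat x=\mu+x'+x''$, where $x_j'$ and $x_j''$ are the centered versions of $\hat x_j\mathbf 1\{|x_j|\le n^{1/8}\}$ and $\hat x_j\mathbf 1\{|x_j|>n^{1/8}\}$.

The variances of the $x_j'$ tend to $1$ uniformly. The matrix $H=B_n^*AB_n$ has norm at most $K$, rank at most $p$, and $|H_{jj}|\le b_j^2$. So $\E x'^*Hx'=\tr A\Sigma+o(n)$. After normalizing the variances, Lemma \ref{le:quad} with $l=12$ gives $\E|x'^*Hx'-\E x'^*Hx'|^{12}\le Cn^9$. Thus \eqref{eq:qf} holds for $B_nx'$. In particular $\|B_nx'\|\le C\sqrt n$ outside an event of probability $O(n^{-3})$.

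The vector $n^{-1/2}B_nx''$ is a sum of independent centered vectors of norm at most $2\eps_n$, with total variance $O(n^{-(q-2)/8})$. Let $f(t)$ be the probability that some partial sum has norm greater than $t$. For fixed $t>0$, Doob's inequality gives $f(t)=O(n^{-(q-2)/8})$, and Lemma \ref{le:max}(ii) gives $f(4t)\le f(t)^2$ for large $n$. A bounded number of iterations yields $f(t)=O(n^{-3})$ for every fixed $t>0$. Since also $\|B_n\mu\|\to0$, we obtain \eqref{eq:qf}.

\subsubsection{The moment conditions and their optimality}

In each of (i)--(iii) the third moments are bounded. Put $h(t)=\E\xi^2\mathbf 1\{\xi^2>t\}$. Then
\[
\PP(\omega_n>\eps)\le n\sum_j\frac{b_j^2}{\eps^2n}\,h(\eps^2n/K)\le Cn\,h(\eps^2n/K).
\]
This tends to zero under (i), and its sum over $n$ is at most $C\E\xi^6$ under (ii). Under (iii), the same estimate with $\max_{l\le n}b_{j,l}$ in place of $b_j$ gives
\[
\PP\Big(\max_{n/2<l\le n}\omega_l>\eps\Big)\le Cn\,h(\eps^2n/(2K)).
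\]
The sum of these bounds over $n=2,4,8,\dots$ is at most $C\E\xi^4$.

For the converse, take one i.i.d.\ double array and let $B_n$ select $n$ of its rows. Then $\Sigma=I$ and $\operatorname{supp}F_n=[0,4]$. If one of the $n^2$ entries used has $|x_{jk}|^2>5n$, then $\lambda_1(S)>5$, and \eqref{eq:sep} fails for $\kappa=1$. Let $\pi_n=\PP(\xi^2>5n)$.

If the condition in (i) fails, then $n^2\pi_n\not\to0$, so the probability of this event does not tend to zero. If $\E\xi^6=\infty$, then $\sum n^2\pi_n=\infty$. Selecting disjoint sets of rows for different $n$ makes the events independent, so almost surely infinitely many occur. If $\E\xi^4=\infty$, then $\sum n\pi_n=\infty$. Select the first $n$ rows, and apply the second Borel--Cantelli lemma to the entries $x_{1n},\dots,x_{nn}$. \qed

\subsection{Proof of Theorem \ref{th:BY}}

Take $D=0$, let $c_n=p/n$, and define $\psi_n$ as $\psi$ with $c_n$ in place of $c$. Here $\Pi(u)=m_n(u)I$, where $m_n$ is the Stieltjes transform of the standard M-P law with ratio $c_n$. To the right of the support, $t=-1/m_n(u)$ increases from $c_n+\sqrt{c_n}$ to $\infty$, and \eqref{eq:MP} reads $u=t+t/(t-c_n)$. Hence
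\[
\widetilde N(u)=\#\{i:\psi_n(\|r_i\|^2)>u\},\qquad u>(1+\sqrt{c_n})^2.
\]
Since $\psi_n\to\psi$ uniformly, Theorem \ref{th:out} gives $\lambda_j\le\psi(t_j)+\eps$ w.h.p. It also gives $\lambda_j\ge\psi(t_j)-\eps$ whenever $\psi(t_j)\ge(1+\sqrt c)^2+\eps/2$.

It remains to see that $\lambda_j\ge(1+\sqrt c)^2-\eps/2$ w.h.p. Relations \eqref{eq:conc} and \eqref{eq:global} were proved for every fixed $w\in\C^+$. Take $k=n$ and a fixed $u$ to the right of the support. Every limit point of $\hat\beta$ then solves the M-P equation at $u+w$, whose solution is unique. So the ESD of $S$ is w.h.p.\ within any given L\'evy distance of the M-P law, and the lower bound follows. \qed

\section{List of auxiliary lemmas}

\subsection{Key lemmas and their proofs}

The first lemma is deterministic. It says that a block of relative size $h$ shrinks the gap at the origin by a factor $1-O(h)$, with a constant that does not depend on the size of the gap.

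\begin{lemma}\label{le:step}
For $\Lambda\ge1$ there are $c_1\in(0,1)$ and $C_1>0$ with the following property. Let $M,\Gamma$ be Hermitian $p\times p$ matrices, let $\sa,\se$ be Hermitian $k\times k$ matrices with $\sa>0$, and let $R$ be $p\times k$. Suppose that $0<g\le c_1$, $0<\sqrt h\le\zeta\le g^2$, and
\[
\|\Gamma\|,\ \|R\|,\ \|\se^{-1}\|\le\Lambda,\qquad \|M^{-1}\|\le1/g,\qquad \|\sa+R^*M^{-1}R-\se\|\le\zeta.
\]
Call a projection $P$ \emph{balanced} if $\|PR\|^2\le\Lambda h$ and $\|P(R\se^{-1}R^*-h\Gamma)P\|\le\zeta h$. Suppose that the spectral projection of $M$ for $(-1/\Lambda,1/\Lambda)$ is balanced, and put $M'=M-h\Gamma+R\sa^{-1}R^*$. Then:
\begin{itemize}
\item[(i)] $\|M'^{-1}\|\le1/((1-C_1h)g)$ and $\nu(M')=\nu(M)+\nu(-\se)$;
\item[(ii)] if $T$ is a projection and the projection onto the range of $M^{-1}T$ is balanced, then $\|T(M'^{-1}-M^{-1})T\|\le C_1h\zeta/g^3$.
\end{itemize}
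\end{lemma}

\begin{proof}
All $O(\cdot)$ terms are in operator norm, with constants depending only on $\Lambda$. We take $c_1$ small in terms of these constants, and in particular so that $C_1h\le1/2$. Recall that the inertia of a Hermitian matrix is the sum of the inertias of an invertible diagonal block and of its Schur complement.

(i) For real $|\lambda|\le g$ let
\[
\mathcal H=\begin{pmatrix}M-h\Gamma-\lambda&R\\R^*&-\sa\end{pmatrix}.
\]
Eliminating $-\sa$ shows that $\mathcal H$ and $M'-\lambda$ have the same numbers of positive eigenvalues and of zero eigenvalues.

Use the index $0$ for the spectral subspace of $M$ for $(-1/\Lambda,1/\Lambda)$, and the index $1$ for its orthogonal complement. Thus $M=M_0\oplus M_1$, $\|M_1^{-1}\|\le\Lambda$ and $\|R_0\|^2\le\Lambda h$. The block $M_1-h\Gamma_{11}-\lambda$ has the inertia of $M_1$, and its inverse is $M_1^{-1}+O(g)$. Moreover
\[
\sa+R_1^*M_1^{-1}R_1=\sa+R^*M^{-1}R+O(h/g)=\se+O(g).
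\]
Eliminating this block from $\mathcal H$ therefore leaves
\[
\begin{pmatrix}M_0-\lambda-h\Gamma_{00}+O(h^2)&R_0+O(h)\\R_0^*+O(h)&-\se+O(g)\end{pmatrix}.
\]
The lower right block has the inertia of $-\se$, and its inverse is $-\se^{-1}+O(g)$. Eliminating it leaves
\[
M_0-\lambda+\big(R_0\se^{-1}R_0^*-h\Gamma_{00}\big)+O(hg+h^{3/2})=M_0-\lambda+O(hg).
\]
All eigenvalues of $M_0$ have modulus at least $g$. So for $|\lambda|<(1-C_1h)g$ the last matrix is invertible and has the inertia of $M_0$. Adding the three inertias proves (i).

(ii) Let $G=M^{-1}$ and $\widetilde G=(M-h\Gamma)^{-1}$. Then
\[
\widetilde G=G+O(h/g^2),\qquad \widetilde G=G+hG\Gamma G+O(h^2/g^3).
\]
Since $h/g^2\le\zeta$, we have $(\sa+R^*\widetilde GR)^{-1}=\se^{-1}+O(\zeta)$. Let $P$ project onto the range of $GT$. Then $TG=TGP$, so $TGR=O(\sqrt h/g)$. Woodbury's identity
\[
M'^{-1}=\widetilde G-\widetilde GR(\sa+R^*\widetilde GR)^{-1}R^*\widetilde G
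\]
now gives
\[
T(M'^{-1}-G)T=TGP\big(h\Gamma-R\se^{-1}R^*\big)PGT+O\Big(\frac{h\zeta}{g^2}+\frac{h^{3/2}}{g^3}+\frac{h^2}{g^4}\Big)=O\Big(\frac{h\zeta}{g^3}\Big).\qedhere
\]
\end{proof}

For $J\subset\{1,\dots,n\}$, let $R_J$ be the matrix with columns $r_i$, $i\in J$. Let $\off(\cdot)$ denote a matrix with its diagonal replaced by zero.

\begin{lemma}\label{le:WL}
Assume (a)--(c) and (W).
\begin{itemize}
\item[(i)] $\E|\Delta_A(y)|\to0$ uniformly over all complex matrices with $\|A\|\le1$.
\end{itemize}
Assume also (L). There is a constant $C_*$ such that for all $\eps,\theta>0$ there is $\delta>0$ for which the following hold w.h.p., uniformly over Hermitian $A$ with $\|A\|\le1$, projections $P$ of rank at most $\delta n$, and sets $J$.
\begin{itemize}
\item[(ii)] $\|P(R_JR_J^*-\frac{|J|}n\Sigma)P\|\le\eps$.
\item[(iii)] The set $\cB=\{i:|\Delta_A(y_i)|>\theta\}$ satisfies $|\cB|\le\eps n$ and $\|PR_{\cB}\|^2\le\eps$.
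\item[(iv)] $\max_i\|r_i\|\le C_*$. If $|J|\le\delta n$, then $\|R_J\|\le C_*$ and $\|\off(R_J^*AR_J)\|\le\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By linearity we may assume $0\le A\le I$. Then $\E\Delta_A=o(1)$, and for every $\eps>0$
\[
\E(\Delta_A)_+\le\eps+\av{\E\,yy^*\mathbf 1\{|\Delta_A|>\eps\}}=\eps+o(1).
\]

(ii) Put $Z_i=Pr_ir_i^*P$. By (L), (b) and Lemma \ref{le:max}(i), for small $\delta$ all partial sums of the $Z_i-\E Z_i$ have norm at most $\eps/2$ w.h.p. This proves (ii), since the observations are exchangeable. It also gives $\max_i\|Pr_i\|^2\le\eps+K/n$. Take $\eps=1$ and write $I$ as a sum of boundedly many admissible projections. We get $\max_i\|r_i\|^2\le C$ w.h.p.

(iii) By (i) and Hoeffding's inequality, $|\cB|\le\eps n/(8K)$ outside an event of exponentially small probability. Take an independent second sample, with corresponding $Z_i'$ and $\cB'$, and let $\chi_i=\mathbf 1\{i\in\cB\cup\cB'\}$. Exchanging $y_i$ and $y_i'$ whenever $\chi_i=0$ preserves the joint law. Thus $\sum(2\chi_i-1)(Z_i-Z_i')$ has the law of $\sum(Z_i-Z_i')$. Averaging these two sums and using (L), we find that for small $\delta$, w.h.p.,
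\begin{equation}\label{eq:swap}
\Big\|\sum\chi_i(Z_i-Z_i')\Big\|\le\eps/2.
\end{equation}

Condition on a first sample with $|\cB|\le\eps n/(8K)$ and $\|PR_\cB\|^2>\eps$. Choose a unit vector $v$ with $\sum_{i\in\cB}v^*Z_iv>\eps$. By (W), the conditional mean of $\sum\chi_iv^*Z_i'v$ is at most $K|\cB|/n+o(1)\le\eps/4$. By Markov's inequality, \eqref{eq:swap} fails with conditional probability at least $1/2$. So such first samples have negligible probability.

(iv) Fix $0<\gamma\le1/8$. For $J'\subset J$, let $P_{J'}$ project onto the range of $AR_{J\setminus J'}$. This projection has rank at most $\delta n$ and is independent of $R_{J'}$. By (ii), for small $\delta$ we have $\|P_{J'}R_{J'}\|\le\gamma$ w.h.p., uniformly in $J'$. By Markov's inequality, w.h.p.\ this bound fails for at most a fraction $\gamma$ of the subsets $J'$.

The matrix $\off(R_J^*AR_J)$ is four times the average, over all $J'\subset J$, of the blocks $R_{J'}^*AR_{J\setminus J'}$ padded with zeros. Each block has norm at most $\|P_{J'}R_{J'}\|\,\|R_J\|$. Hence, w.h.p.,
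\begin{equation}\label{eq:off}
\|\off(R_J^*AR_J)\|\le4\gamma\|R_J\|+4\gamma\|R_J\|^2.
\end{equation}
For $A=I$ this gives $\|R_J\|^2\le C+\frac12\|R_J\|+\frac12\|R_J\|^2$. So $\|R_J\|\le C_*$, with $C_*$ independent of $\gamma$. Now take $\gamma$ small in \eqref{eq:off}.
\end{proof}

The next two lemmas show that stable pairs correspond to points away from the support.

\begin{lemma}\label{le:gap}
The functions $\beta$ and $\Pi$ extend analytically to $\R\setminus\operatorname{supp}F_n$. There $\beta$ is real and nonzero, $\Pi$ is Hermitian and invertible, $\|\Pi(u)\|\le1/\operatorname{dist}(u,\operatorname{supp}F_n)$, and $\Pi'\ge\Pi^2$. The matrix $\Pi$ is positive definite to the left of the support and negative definite to the right. The bounds \eqref{eq:stable} hold uniformly on bounded parts of $\cG_\kappa$.
\end{lemma}

\begin{proof}
On $\C^+$ we have $\Im\Pi\ge0$ and $\|\Pi\|\le1/\Im z$. Hence $\beta(iv)\to1$ and $-iv\Pi(iv)\to I$ as $v\to\infty$. So $\Pi(z)=\int(t-z)^{-1}\Omega(dt)$ for a positive matrix-valued measure $\Omega$ of total mass $I$. Since $\tr\Omega=pF_n$, the two measures have the same support. This gives the extension of $\Pi$, its sign on the two unbounded gaps, and the bounds $\|\Pi\|\le\kappa^{-1}$ and $\|\Pi'\|\le\kappa^{-2}$ on $\cG_\kappa$.

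By \eqref{eq:MP}, $\beta=1-p/n+\av{(D-z)\Pi}$. So $\beta$ extends too, and $\beta,\beta'$ are real and bounded on bounded parts of $\cG_\kappa$. The identities $\beta(1+\av{\Sigma\Pi})=1$ and $(\beta\Sigma+D-u)\Pi=I$ persist, and they bound $1/\beta$ and $\Pi^{-1}$.

Since $\Im\beta\le0$ on $\C^+$, we have $\beta'\le0$ on the gaps. Thus $\Pi'=\Pi(I-\beta'\Sigma)\Pi\ge\Pi^2$. Differentiating $1/\beta=1+\av{\Sigma\Pi}$ gives
\[
|\beta'|\big(1-\sigma(\beta\Pi)^2\big)=\beta^2\av{\Sigma\Pi^2}\ge\sigma(\beta\Pi)^2/K.
\]
Therefore $\sigma(\beta\Pi)^2\le K|\beta'|/(1+K|\beta'|)$, which is bounded away from $1$.
\end{proof}

\begin{lemma}\label{le:stab}
Let $(\beta,\Pi)$ be stable. There are constants $C'$ and $0<\kappa_0\le1/(4\|\Pi\|)$, depending only on $K$ and the constant in \eqref{eq:stable}, with the following properties.
\begin{itemize}
\item[(i)] Fix $w\in\C^+$ with $|w|\le2\kappa_0$. Let $s=s_n\in[0,1]$, let $\hat\beta=\hat\beta_n$ be bounded with $\Im\hat\beta\le0$, and put $U=(\Pi^{-1}+s(\hat\beta-\beta)\Sigma-w)^{-1}$. If $1/\hat\beta=1+\av{\Sigma U}+o(1)$, then for large $n$
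\[
|\hat\beta-\beta|+\|U-\Pi\|\le C'|w|,\qquad \|\Im U\|\le C'\Im w.
\]
\item[(ii)] If $D=\Pi^{-1}-\beta\Sigma$, then $0\in\cG_{2\kappa_0}$, and the solution of \eqref{eq:MP} has $\beta(0)=\beta$ and $\Pi(0)=\Pi$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $\Im U=U(\Im w+s|\Im\hat\beta|\Sigma)U^*$. The imaginary part of the equation for $\hat\beta$ is therefore
\begin{equation}\label{eq:im}
|\Im\hat\beta|\big(|\hat\beta|^{-2}-s\sigma(U)^2\big)=\Im w\,\av{\Sigma UU^*}+o(1).
\end{equation}
It follows that $s|\hat\beta|^2\sigma(U)^2\le1$ for large $n$. Indeed, along a subsequence where this fails, \eqref{eq:im} forces $\sigma(U)^2\le K\av{\Sigma UU^*}\to0$, which is impossible because $\hat\beta$ is bounded.

Let $\Pi_w=(\Pi^{-1}-w)^{-1}=\Pi+O(|w|)$. From $U-\Pi_w=s(\beta-\hat\beta)U\Sigma\Pi_w$ we get
\[
\Big(\frac1{\hat\beta}-\frac1\beta\Big)\Big(1-s\hat\beta\beta\av{\Sigma U\Sigma\Pi_w}\Big)=\av{\Sigma(\Pi_w-\Pi)}+o(1).
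\]
By the Cauchy--Schwarz inequality, $|s\hat\beta\beta\av{\Sigma U\Sigma\Pi_w}|\le\sigma(\beta\Pi_w)$. This is bounded away from $1$ if $\kappa_0$ is small. As $w$ is fixed, the $o(1)$ terms are eventually smaller than $\Im w$. So $1/\hat\beta-1/\beta=O(|w|)$, and then $\hat\beta-\beta$ and $U-\Pi$ are $O(|w|)$.

The bracket in \eqref{eq:im} is now at least $\beta^{-2}(1-\sigma(\beta\Pi)^2)-O(|w|)$, which is bounded below by a positive constant. Hence $|\Im\hat\beta|=O(\Im w)$, and so $\Im U=O(\Im w)$.

(ii) Take $s=1$ and $\hat\beta=\beta(w)$, so that $U=\Pi(w)$. The equation now has no error term. The proof of (i) then applies for each $n$ and all $w$ in the half disc, and needs no prior bound on $\hat\beta$. By Stieltjes inversion, $F_n$ has no mass in $(-2\kappa_0,2\kappa_0)$. Letting $w\to0$ identifies $\beta(0)$ and $\Pi(0)$.
\end{proof}

\subsection{Some existing lemmas}

\begin{lemma}[{\cite[Theorem 1]{CDS}}]\label{le:exist}
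For $z\in\C^+$, \eqref{eq:MP} has a unique solution. It is analytic in $z$, and $p^{-1}\tr\Pi(z)$ is the Stieltjes transform of a probability measure $F_n$. This measure is the limiting ESD, as $l\to\infty$, of the Gaussian model with matrices $\Sigma\otimes I_l$ and $D\otimes I_l$ and with $nl$ observations.
\end{lemma}

The reference takes $D\ge0$, which a shift of $z$ achieves. By the last statement and \cite{YBK}, the support of $F_n$ lies in $[-\|D\|,\ \|D\|+K(1+\sqrt K)^2]$.

\begin{lemma}\label{le:max}
Let $Z_1,\dots,Z_n$ be independent random vectors in a finite-dimensional normed space, and let $f(t)=\PP(\max_k\|Z_1+\dots+Z_k\|>t)$.
\begin{itemize}
\item[(i)] (Montgomery-Smith \cite{MS}.) If the $Z_i$ are identically distributed, then $f(30t)\le9\,\PP(\|Z_1+\dots+Z_n\|>t)$.
\item[(ii)] (Hoffmann-J\o rgensen, see \cite[Proposition 6.7]{LT}.) $f(4t)\le f(t)^2+\PP(\max_i\|Z_i\|>t)$.
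\end{itemize}
\end{lemma}

\begin{lemma}[{\cite[Theorem 1]{Tik}}]\label{le:tik}
Let $Y_1,\dots,Y_n$ be i.i.d.\ centered vectors in $\R^d$ with identity covariance, where $n\ge2d$. Suppose that $\sup_{\|v\|=1}\E|v^{\mathsf T}Y_1|^q\le B$ for some $q>2$. With probability at least $1-1/d$,
\[
\Big\|\frac1n\sum_iY_iY_i^{\mathsf T}-I\Big\|\le C_{q,B}\Big[\frac1n\max_i\|Y_i\|^2+\Big(\frac dn\Big)^{1-2/q}\log^4\frac nd+\Big(\frac dn\Big)^{1-2/\min(q,4)}\Big].
\]
\end{lemma}

\begin{lemma}[{\cite[Lemma B.26]{BS10}}]\label{le:quad}
Let $x$ have independent complex entries with mean $0$, variance $1$ and $\E|x_j|^k\le\mu_k$. For a nonrandom matrix $H$ and $l\ge1$,
\[
\E|x^*Hx-\tr H|^l\le C_l\big[(\mu_4\tr HH^*)^{l/2}+\mu_{2l}\tr(HH^*)^{l/2}\big].
\]
\end{lemma}

\begin{thebibliography}{99}

\bibitem{ALPT} Adamczak, R., Litvak, A. E., Pajor, A. and Tomczak-Jaegermann, N. (2010). Quantitative estimates of the convergence of the empirical covariance matrix in log-concave ensembles. \emph{J. Amer. Math. Soc.} \textbf{23} 535--561.

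\bibitem{BS98} Bai, Z. D. and Silverstein, J. W. (1998). No eigenvalues outside the support of the limiting spectral distribution of large-dimensional sample covariance matrices. \emph{Ann. Probab.} \textbf{26} 316--345.

\bibitem{BS99} Bai, Z. D. and Silverstein, J. W. (1999). Exact separation of eigenvalues of large dimensional sample covariance matrices. \emph{Ann. Probab.} \textbf{27} 1536--1555.

\bibitem{BS10} Bai, Z. D. and Silverstein, J. W. (2010). \emph{Spectral Analysis of Large Dimensional Random Matrices}, 2nd ed. Springer.

\bibitem{BSY} Bai, Z. D., Silverstein, J. W. and Yin, Y. Q. (1988). A note on the largest eigenvalue of a large dimensional sample covariance matrix. \emph{J. Multivariate Anal.} \textbf{26} 166--168.

\bibitem{BZ} Bai, Z. D. and Zhou, W. (2008). Large sample covariance matrices without independence structures in columns. \emph{Statist. Sinica} \textbf{18} 425--442.

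\bibitem{BBP} Baik, J., Ben Arous, G. and P\'ech\'e, S. (2005). Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices. \emph{Ann. Probab.} \textbf{33} 1643--1697.

\bibitem{BSS} Batson, J., Spielman, D. A. and Srivastava, N. (2012). Twice-Ramanujan sparsifiers. \emph{SIAM J. Comput.} \textbf{41} 1704--1721.

\bibitem{CT} Chafa\"i, D. and Tikhomirov, K. (2018). On the convergence of the extremal eigenvalues of empirical covariance matrices with dependence. \emph{Probab. Theory Related Fields} \textbf{170} 847--889.

\bibitem{CDS} Couillet, R., Debbah, M. and Silverstein, J. W. (2011). A deterministic equivalent for the analysis of correlated MIMO multiple access channels. \emph{IEEE Trans. Inform. Theory} \textbf{57} 3493--3514.

\bibitem{FMPW} Fan, Z., Ma, R., Paquette, E. and Wang, Z. (2026). Anisotropic local law for non-separable sample covariance matrices. arXiv:2602.17960.

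\bibitem{LT} Ledoux, M. and Talagrand, M. (1991). \emph{Probability in Banach Spaces}. Springer.

\bibitem{MM} Ma, R. and Misiakiewicz, T. (2026). The anisotropic local law for sample covariance matrices under quadratic-form concentration. arXiv:2609.09440.

\bibitem{MP} Marchenko, V. A. and Pastur, L. A. (1967). Distribution of eigenvalues for some sets of random matrices. \emph{Mat. Sb.} \textbf{72(114)} 507--536.

\bibitem{MS} Montgomery-Smith, S. J. (1993). Comparison of sums of independent identically distributed random vectors. \emph{Probab. Math. Statist.} \textbf{14} 281--285.

\bibitem{Pas} Pastur, L. A. (1972). On the spectrum of random matrices. \emph{Theoret. Math. Phys.} \textbf{10} 67--74.

\bibitem{S95} Silverstein, J. W. (1995). Strong convergence of the empirical distribution of eigenvalues of large dimensional random matrices. \emph{J. Multivariate Anal.} \textbf{55} 331--339.

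\bibitem{SB} Silverstein, J. W. and Bai, Z. D. (1995). On the empirical distribution of eigenvalues of a class of large dimensional random matrices. \emph{J. Multivariate Anal.} \textbf{54} 175--192.

\bibitem{vSW} von Soosten, P. and Warzel, S. (2019). Random characteristics for Wigner matrices. \emph{Electron. Commun. Probab.} \textbf{24}.

\bibitem{SV} Srivastava, N. and Vershynin, R. (2013). Covariance estimation for distributions with $2+\eps$ moments. \emph{Ann. Probab.} \textbf{41} 3081--3111.

\bibitem{Tik} Tikhomirov, K. (2018). Sample covariance matrices of heavy-tailed distributions. \emph{Int. Math. Res. Not.} 6254--6289. arXiv:1606.03557.

\bibitem{Ver} Vershynin, R. (2011). Spectral norm of products of random and deterministic matrices. \emph{Probab. Theory Related Fields} \textbf{150} 471--509.

\bibitem{WWF} Wang, Z., Wu, D. and Fan, Z. (2024). Nonlinear spiked covariance matrices and signal propagation in deep neural networks. \emph{Conference on Learning Theory}.

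\bibitem{Yas} Yaskov, P. (2016). Necessary and sufficient conditions for the Marchenko--Pastur theorem. \emph{Electron. Commun. Probab.} \textbf{21}.

\bibitem{Yin18} Yin, Yanqing (2018). No eigenvalues outside the limiting support of the spectral distribution of general sample covariance matrices. arXiv:1801.03319.

\bibitem{Yin22} Yin, Yanqing (2022). Some strong convergence theorems for eigenvalues of general sample covariance matrices. \emph{Random Matrices Theory Appl.} \textbf{11}.

\bibitem{YBK} Yin, Y. Q., Bai, Z. D. and Krishnaiah, P. R. (1988). On the limit of the largest eigenvalue of the large dimensional sample covariance matrix. \emph{Probab. Theory Related Fields} \textbf{78} 509--521.

\end{thebibliography}

\end{document}
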